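\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}

\title{Stationary characters of a free group form the Poulsen simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for a random walk with finite second moment on a non-abelian
free group, the extreme points are dense in the simplex of stationary
characters. The same holds for the free product of any two countable groups
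with infinite abelianizations.
\end{abstract}

\section{Introduction}
Background on stationary states of $C^*$-algebras can be found in \cite{HK}
and \cite{BA}. Throughout, $\Gamma$ is a countable group and $\mu$ is a
\emph{generating} probability measure, that is, its support generates $\Gamma$
as a semigroup. A \emph{stationary character} is a positive definite function
$\varphi$ on $\Gamma$ with $\varphi(e)=1$ and
\[
\varphi(h)=\sum_{g\in\Gamma}\mu(g)\varphi(g^{-1}hg)\qquad\text{for all }h\in\Gamma.
\]
Under pointwise convergence these functions form a compact convex set
$S_\mu(\Gamma)$. It contains the set $T(\Gamma)$ of \emph{traces}, the
conjugation invariant ones. For lattices in higher rank simple Lie groups,
equipped with a Furstenberg measure, the two sets coincide \cite{BH}. Free
groups behave very differently. Orovitz, Slutsky and Vigdorovich \cite{OSV}
proved that $T(\F_d)$ is the Poulsen simplex, the unique non-trivial
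metrizable Choquet simplex with dense extreme points \cite{LOS}; see
\cite{ISV} for free products and \cite{BHT} for the corresponding theorem on
stationary measures of shifts. Recently, Ben Ayun \cite{BA} proved that
$S_\mu(\Gamma)$ is always a Choquet simplex and that $S_\mu(\F_d)$ has a
Poulsen face. This leaves open whether $S_\mu(\F_d)$ itself is the Poulsen
simplex. We settle this for all walks with finite second moment, in particular
for all finitely supported ones.

\begin{Th}\label{t:main}
Let $2\le d\le\infty$ and let $\mu$ be a generating measure on $\F_d$ with
finite second moment with respect to the word length in a free basis. Then
$S_\mu(\F_d)$ is the Poulsen simplex.
\end{Th}

We deduce it from a statement about free products, Theorem~\ref{t:free}.

As in \cite{OSV} and \cite{ISV}, we perturb a direct sum of two
representations. There the perturbation takes place inside a tracial von
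Neumann algebra, so invariance is automatic. Stationarity does not survive
such a perturbation, and instead we determine, in the limit, \emph{all}
stationary states of the perturbed representation. We conjugate the free
factors by different unitaries, as in \cite{IPP}, using creation operators of
the kind found in \cite{Sh}. The second order analysis is modelled on the weak
coupling limit \cite{Da} and on the method of perturbed test functions
\cite{PSV}.

\section{Stationary states of perturbed representations}
\subsection{Null elements and Abel means}
Let $\pi$ be a unitary representation of $\Gamma$, let $A$ be the
$C^*$-algebra generated by $\pi(\Gamma)$, and let $\mathfrak A$ be a
$C^*$-algebra containing $A$, with the same unit. For $x\in\mathfrak A$ and
$0<p<1$ we put
\[
\alpha_g(x)=\pi(g)^*x\pi(g),\qquad \Phi=\sum_g\mu(g)\alpha_g,\qquad
E_p=p\sum_{m\ge0}(1-p)^m\Phi^m .
\]
Then $\alpha_{gh}=\alpha_h\alpha_g$ and
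\begin{equation}\label{e:abel}
E_p(y)-\Phi E_p(y)=\frac p{1-p}\,\big(y-E_p(y)\big).
\end{equation}
A state $\psi$ on $\mathfrak A$ is \emph{stationary} if $\psi\circ\Phi=\psi$.
Every cluster point of the Ces\`aro averages of $\psi\circ\Phi^m$ is
stationary. Hence stationary states exist, and each stationary state on $A$
extends to a stationary state on $\mathfrak A$. We write
$\cN_\psi=\{x\in\mathfrak A:\psi(x^*x)=0\}$. This is a closed left ideal, and
$\psi$ vanishes on $\cN_\psi$ and on $\cN_\psi^*$.

\begin{Lemma}\label{l:null}
Let $\psi$ be a stationary state on $\mathfrak A$.
\begin{enumerate}[\rm(i)]
\item We have $\alpha_g(\cN_\psi)\subset\cN_\psi$ for $g\in\Gamma$, and
$\cN_\psi A\subset\cN_\psi$.
\item If $x=x^*$ and $x-\Phi(x)\in\cN_\psi$, then $\alpha_g(x)-x$ and $xa-ax$
belong to $\cN_\psi$ for all $g\in\Gamma$ and $a\in A$.
\item If moreover $x\ge0$, then $a\mapsto\psi(xa)$ is a non-negative multiple
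of a stationary state on $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For each $g$ there is $m$ with $\mu^{*m}(g)>0$, and
$\mu^{*m}(g)\,\psi\circ\alpha_g\le\psi$. Together with
$x\pi(g)=\pi(g)\alpha_g(x)$, this gives (i). In (ii), stationarity yields
\[
\sum_g\mu(g)\,\psi\big((\alpha_g(x)-x)^2\big)
=2\operatorname{Re}\psi\big(x(x-\Phi(x))\big)=0 .
\]
So $\alpha_g(x)-x\in\cN_\psi$ for $g$ in the support of $\mu$, and then for all
$g$ by (i). Multiplying on the left by $\pi(g)$ we get the claim about
commutators. In (iii), we have $\psi(xa^*a)=\psi(a^*xa)\ge0$ by (i) and (ii),
and
$\psi(xa)=\sum_g\mu(g)\psi(\alpha_g(x)\alpha_g(a))=\psi(x\Phi(a))$.
\end{proof}

The next lemma is essentially contained in \cite{BA}.

\begin{Lemma}\label{l:ergodic}
Let $\varphi$ be an extreme point of $S_\mu(\Gamma)$, with GNS triple
$(\pi,H,\Omega)$, and let $\omega$ be the vector state of $\Omega$ on
$M=\pi(\Gamma)''$. Then $\Omega$ is separating for $M$, and
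$E_p(y)\Omega\to\omega(y)\Omega$ as $p\to0$ for every $y\in M$.
\end{Lemma}
\begin{proof}
Since $\Phi$ is normal, $\omega$ is stationary on $M$. By
Lemma~\ref{l:null}(i), $y\Omega=0$ implies $yA\Omega=0$, so $\Omega$ is
separating. If $z$ is a central projection, Lemma~\ref{l:null}(iii) and
extremality give $\omega(z\,\cdot)=\omega(z)\omega$, whence $z\in\{0,1\}$.
By Lemma~\ref{l:null}(ii), the fixed points of $\Phi$ in $M$ are therefore
scalars. By \eqref{e:abel}, the only weak cluster point of $E_p(y)$ is
$\omega(y)1$. Finally, $y\Omega\mapsto\Phi(y)\Omega$ is a contraction by the
Kadison--Schwarz inequality, so $E_p(y)\Omega$ converges in norm by the mean
ergodic theorem.
\end{proof}

\subsection{Creation operators and a harmonic cocycle}
A unitary representation is \emph{weakly mixing} if it has no non-zero
finite-dimensional subrepresentation. This property passes to tensor products
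with arbitrary representations. It is equivalent to the absence of non-zero
invariant Hilbert--Schmidt operators, and then the closed convex hull of the
conjugates of any Hilbert--Schmidt operator, in the norm $\|\cdot\|_2$,
contains $0$.

In the rest of this section $\Gamma=\Lambda_1*\Lambda_2$. We denote by $|g|$
the number of syllables of $g$ and assume that
\begin{equation}\label{e:moment}
\sum_g\mu(g)|g|^2<\infty .
\end{equation}
We fix a representation $\pi=\pi_1\oplus\pi_2$ on $H=H_1\oplus H_2$ and unit
vectors $\Omega_j\in H_j$, with vector states $\omega_j$, such that:
\begin{enumerate}[\rm({A}1)]
\item the restrictions of $\pi$ to $\Lambda_1$ and to $\Lambda_2$ are weakly
mixing;
\item no state on $B(H)$ is invariant under all $\alpha_g$, that is, $\pi$ is
non-amenable in the sense of \cite{Be};
\item for $j=1,2$ and $y\in\pi_j(\Gamma)''$, we have $E_p(y)\to\omega_j(y)1$
strongly on $H_j$ as $p\to0$.
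\end{enumerate}
Let $e_j$ be the projection onto $H_j$, and put
$M=\pi_1(\Gamma)''\oplus\pi_2(\Gamma)''\supset A$. By (A3), both $\omega_j$
are stationary on $M$.

Let $\cF=\bigoplus_{n\ge1}H^{\otimes n}$. We regard $B(H)$ as a subalgebra of
$B(\cF)$ acting on the first tensor factor, so that $\alpha_g$ and $\Phi$ are
defined on $B(\cF)$. The operators $\ell(\zeta)\xi=\zeta\otimes\xi$,
$\zeta\in H$, satisfy
\[
x\ell(\zeta)=\ell(x\zeta)\quad(x\in B(H)),\qquad
\ell(\zeta)^*\ell(\zeta')=\langle\zeta',\zeta\rangle1,\qquad
\ell(\zeta)\ell(\zeta)^*\le\langle\,\cdot\,,\zeta\rangle\zeta .
\]
Let $\cE$ be the norm closed span of $\{\ell(\zeta)a:\zeta\in H,\ a\in A\}$.
Then $B(H)\cE A\subset\cE$ and $\cE^*\cE\subset A$. Moreover, for a bounded
sequence $(x_n)$ in $B(H)$,
\begin{equation}\label{e:strong}
x_n\to x\text{ strongly}\quad\Longrightarrow\quad
\|x_nC-xC\|\to0\ \text{ for all }C\in\cE .
\end{equation}
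Let $\cJ$ be the set of $Y\in B(\cF)$ such that $YY^*\le k$ for some positive
Hilbert--Schmidt operator $k$ on $H$, and let $\|Y\|_*$ be the infimum of
$\|k\|_2^{1/2}$ over such $k$. Clearly $\|Y\|\le\|Y\|_*$ and
$\|\ell(\zeta)\|_*\le\|\zeta\|$.

\begin{Lemma}\label{l:J}
\begin{enumerate}[\rm(i)]
\item If $\sum_n\|Y_n\|_*<\infty$, then $\sum_nY_n\in\cJ$ and
$\|\sum_nY_n\|_*\le\sum_n\|Y_n\|_*$.
\item If $x\in B(H)$, $Y\in\cJ$ and $T\in B(\cF)$, then
$\|xYT\|_*\le\|x\|\,\|Y\|_*\|T\|$.
\item There are $c_0>0$ and $r<1$ such that
$\|\Phi^m(Y)\|_*\le c_0r^m\|Y\|_*$ for all $Y\in\cJ$ and $m\ge0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $Y_nY_n^*\le k_n$ and $\|k_n\|_2\le s_n^2$, where $s_n>0$ and
$s=\sum s_n<\infty$. Then $(\sum Y_n)(\sum Y_n)^*\le s\sum s_n^{-1}k_n$, which
gives (i). For (ii), use $(xYT)(xYT)^*\le\|T\|^2xkx^*$.

If $YY^*\le k$, then $\Phi^m(Y)\Phi^m(Y)^*\le\Phi^m(k)$. So for (iii) it is
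enough to show that $\Phi$ has spectral radius less than $1$ on the
Hilbert--Schmidt operators. Otherwise there are $\lambda$ with $|\lambda|=1$
and $T_n$ with $\|T_n\|_2=1$ and $\|\Phi(T_n)-\lambda T_n\|_2\to0$. Then
\[
\sum_g\mu(g)\|\alpha_g(T_n)-\lambda T_n\|_2^2
=2-2\operatorname{Re}\langle\Phi(T_n),\lambda T_n\rangle\to0 .
\]
Any cluster point of the states $x\mapsto\operatorname{Tr}(xT_nT_n^*)$ is thus
invariant under the support of $\mu$, contrary to (A2).
\end{proof}

Consequently $G=\sum_{m\ge0}\Phi^m$ is a bounded operator on
$(\cJ,\|\cdot\|_*)$, and $G(Y)-\Phi G(Y)=Y$.

Take $\beta_1,\beta_2>0$, to be specified below, and put
$L=\ell(\beta_1\Omega_1+\beta_2\Omega_2)$. As $\Gamma$ is a free product,
there is a unique map $g\mapsto B_g\in\cE\cap\cJ$ satisfying the cocycle
identity $B_{gh}=\alpha_h(B_g)+B_h$ such that $B_g=0$ on $\Lambda_1$ and
$B_g=\alpha_g(L)-L$ on $\Lambda_2$. We have $\|B_g\|_*\le2|g|\,\|L\|_*$.
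Define elements of $\cE\cap\cJ$ by
\[
Z_1=G\Big(\sum_g\mu(g)B_g\Big),\qquad Z_2=Z_1+L,\qquad
C_g=B_g+\alpha_g(Z_1)-Z_1 .
\]
Then $(C_g)$ is again a cocycle, $\|C_g\|_*=O(|g|)$, and
\begin{equation}\label{e:harm}
C_g=\alpha_g(Z_i)-Z_i\quad(g\in\Lambda_i),\qquad\qquad \sum_g\mu(g)C_g=0 .
\end{equation}
By \eqref{e:moment}, the formula
\[
R(x)=\sum_g\mu(g)\,C_g^*xC_g
\]
defines a positive linear map $R\colon B(H)\to A$.

\begin{Lemma}\label{l:positive}
For every stationary state $\rho$ on $A$ and $j=1,2$, we have
$\rho(R(e_j))>0$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{l:null}(i), $\cN_\rho$ is a proper two-sided ideal of $A$. Let
$q\colon A\to A/\cN_\rho$ be the quotient map. Then
$\|C\|_q=\|q(C^*C)\|^{1/2}$ is a seminorm on $\cE$. It is dominated by the
operator norm and preserved by every $\alpha_g$.

Suppose that $\rho(R(e_j))=0$. Then $\|e_jC_g\|_q=0$ for $g$ in the support of
$\mu$. As $e_j$ commutes with $\pi(\Gamma)$, the cocycle identity extends this
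to all $g\in\Gamma$. By \eqref{e:harm}, every convex combination $\Psi$ of the
maps $\alpha_g$, $g\in\Lambda_i$, satisfies
\[
\|e_jZ_i\|_q=\|\Psi(e_jZ_i)\|_q\le\|\Psi(Z_i)\|\le\|\Psi(k)\|_2^{1/2},
\]
where $k\ge Z_iZ_i^*$ is Hilbert--Schmidt. By (A1), the right-hand side can be
made arbitrarily small. Hence $\|e_jZ_i\|_q=0$ for $i=1,2$, and so
$\|e_jL\|_q=0$. This is impossible, since $(e_jL)^*(e_jL)=\beta_j^21$.
\end{proof}

The operator $e_jC_g$ is obtained from $e_jL=\beta_j\ell(\Omega_j)$ by the same
linear procedure which produces $C_g$ from $L$. Therefore
$\beta_j^{-2}R(e_j)$ does not depend on $\beta_1,\beta_2$. In view of
Lemma~\ref{l:positive}, we may and do choose these numbers so that
\begin{equation}\label{e:rates}
\omega_2(R(e_1))=\omega_1(R(e_2))=1 .
\end{equation}
By the same lemma and compactness, there is $c>0$ such that
\begin{equation}\label{e:c}
\rho(R(1))\ge c\qquad\text{for every stationary state $\rho$ on $A$.}
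\end{equation}

\subsection{Limits of stationary states}
Put $S_i=Z_i-Z_i^*$. For real $\delta$ let $\sigma_\delta$ be the unitary
representation of $\Gamma$ on $\cF$ given by
\[
\sigma_\delta(g)=e^{\delta S_i}\pi(g)e^{-\delta S_i}\qquad(g\in\Lambda_i),
\]
and let $\Phi_\delta(T)=\sum_g\mu(g)\sigma_\delta(g)^*T\sigma_\delta(g)$.
The unitary $u_g(\delta)=\pi(g)^*\sigma_\delta(g)$ is a product of $2|g|$
factors of the form $\exp(\pm\delta\alpha_h(S_i))$. Hence its $m$-th
derivative is $O(|g|^m)$, uniformly in $\delta$, and
\[
u_g(\delta)=1+\delta X_g+\delta^2W_g+O(|\delta|^3|g|^3).
\]
Here $(X_g)$ is a cocycle, so $X_g=C_g-C_g^*$ by \eqref{e:harm}. The operator
$W_g$ is a linear combination of products $\alpha_h(S_i)\alpha_{h'}(S_{i'})$.
Using $\cE^*\cE\subset A$, Lemma~\ref{l:J}(ii) and unitarity, we get
\begin{equation}\label{e:W}
W_g\in A+\cJ+\cJ^*,\qquad W_g+W_g^*=-X_g^*X_g .
\end{equation}
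The second order Taylor remainder of
$u_g(\delta)^*\alpha_g(T)u_g(\delta)$ is at most a constant times
$\|T\|\min(|\delta|^3|g|^3,\delta^2|g|^2)$. By \eqref{e:moment} and dominated
convergence,
\begin{equation}\label{e:taylor}
\Phi_\delta=\Phi+\delta\Phi'+\delta^2\Phi''+o(\delta^2)
\end{equation}
in the norm of bounded maps on $B(\cF)$, where
\begin{align*}
\Phi'(T)&=\sum_g\mu(g)\big(\alpha_g(T)X_g-X_g\alpha_g(T)\big),\\
\Phi''(T)&=\sum_g\mu(g)\big(W_g^*\alpha_g(T)+\alpha_g(T)W_g
+X_g^*\alpha_g(T)X_g\big).
\end{align*}

\begin{Prop}\label{p:limit}
Let $\delta_n>0$ tend to $0$, and let $\psi_n$ be any states on $B(\cF)$ with
$\psi_n\circ\Phi_{\delta_n}=\psi_n$. Then, for every $g\in\Gamma$,
\[
\lim_{n\to\infty}\psi_n(\sigma_{\delta_n}(g))
=\tfrac12\,\omega_1(\pi(g))+\tfrac12\,\omega_2(\pi(g)).
\]
\end{Prop}
\begin{proof}
Fix a free ultrafilter $\mathcal U$. Let $\mathfrak A$ be the algebra of
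bounded sequences in $B(\cF)$, with $B(\cF)$ embedded as the constant
sequences, and put $\psi((T_n))=\lim_{\mathcal U}\psi_n(T_n)$. By
\eqref{e:taylor}, $\psi\circ\Phi=\psi$. We write $\cN=\cN_\psi$. Since
$\mathcal U$ is arbitrary and $\sigma_{\delta_n}(g)\to\pi(g)$ in norm, it is
enough to show that $\psi=\frac12(\omega_1+\omega_2)$ on $M$. From
$\psi=\psi\circ\Phi^m$ and Lemma~\ref{l:J}(iii) we get
\begin{equation}\label{e:vanish}
\psi(Y)=\psi(Y^*)=0\qquad\text{whenever }Y=(Y_n)\text{ and }
\sup_n\|Y_n\|_*<\infty .
\end{equation}

\emph{Step 1.} Let $x=(x_n)$ be a bounded sequence of self-adjoint elements of
$B(H)$ such that $\|x_n-\Phi(x_n)\|\to0$ and $x_n$ converges strongly to an
operator $x_\infty$ commuting with $\pi(\Gamma)$. We claim that
\begin{equation}\label{e:master}
\lim_{\mathcal U}\ \delta_n^{-2}\,\psi_n\big(x_n-\Phi(x_n)\big)
=\psi(R(x_\infty))-\psi(xR(1)).
\end{equation}

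Note that Lemma~\ref{l:null}(ii) applies to $x$. We have $\Phi'(x)=U+U^*$,
where
\[
U_n=\sum_g\mu(g)\,\alpha_g(x_n)C_g-\sum_g\mu(g)\,C_g\alpha_g(x_n),
\qquad\sup_n\|U_n\|_*<\infty .
\]
By \eqref{e:strong} and \eqref{e:harm}, the first sum tends in norm to
$x_\infty\sum_g\mu(g)C_g=0$. By \eqref{e:harm}, the second sum defines the
element $\sum_g\mu(g)C_g(\alpha_g(x)-x)$ of $\cN$. Thus $U\in\cN$. Put
$V_n=G(U_n)$. The series $V=\sum_m\Phi^m(U)$ converges in $\mathfrak A$, so
$V\in\cN$ by Lemma~\ref{l:null}(i). Also $V^*\in\cN$, by \eqref{e:vanish}
applied to $VV^*$. Hence $v=V+V^*$ is a self-adjoint element of $\cN$, and so
is every $\alpha_g(v)$. It follows that
\[
v-\Phi(v)=\Phi'(x),\qquad\psi(\Phi'(v))=0 .
\]
Now apply $\psi_n\circ\Phi_{\delta_n}=\psi_n$ to $x_n+\delta_nv_n$ and use
\eqref{e:taylor}. The terms of first order cancel, and we obtain
\[
\psi_n\big(x_n-\Phi(x_n)\big)
=\delta_n^2\,\psi_n\big(\Phi''(x_n)+\Phi'(v_n)\big)+o(\delta_n^2).
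\]
So the left-hand side of \eqref{e:master} equals $\psi(\Phi''(x))$.

By Lemma~\ref{l:null}(ii), Lemma~\ref{l:J}(ii) and \eqref{e:vanish}, we have
$\psi(Tx)=\psi(xT)$ for all $T\in A+\cJ+\cJ^*$. Moreover,
$X_g^*X_g-C_g^*C_g\in\cJ+\cJ^*$. Since $\alpha_g(x)-x$ is a self-adjoint
element of $\cN$, we deduce from \eqref{e:W} that
\[
\psi\big(W_g^*\alpha_g(x)+\alpha_g(x)W_g\big)
=\psi\big(x(W_g^*+W_g)\big)=-\psi(xC_g^*C_g).
\]
When $X_g^*\alpha_g(x)X_g$ is expanded, the terms beginning with $C_g$ or
ending with $C_g^*$ are annihilated by $\psi$, by \eqref{e:vanish}. Hence, by
\eqref{e:strong},
\[
\psi\big(X_g^*\alpha_g(x)X_g\big)=\psi\big(C_g^*\alpha_g(x)C_g\big)
=\psi(C_g^*x_\infty C_g).
\]
Summing over $g$ proves \eqref{e:master}.

\emph{Step 2.} For $y\in M$ put $E(y)=\omega_1(y)e_1+\omega_2(y)e_2$. By (A3),
$E_p(y)\to E(y)$ strongly. We may assume that $p_n=c\delta_n^2<1$, with $c$ as
in \eqref{e:c}. Let $y\ge0$ and $x_n=E_{p_n}(y)$. By \eqref{e:abel}, Step~1
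applies and gives
\[
c\,\psi(y)-c\,\psi(x)=\psi\big(R(E(y))\big)-\psi(xR(1)).
\]
By Lemma~\ref{l:null}(iii) and \eqref{e:c}, we have
$\psi(xR(1))\ge c\,\psi(x)$. Therefore
\[
\psi(y)\le c^{-1}\|R(1)\|\,\big(\omega_1(y)+\omega_2(y)\big)
\qquad\text{for }0\le y\in M .
\]
By the Cauchy--Schwarz inequality, $\psi$ is thus strongly continuous on $M$.
Letting $p\to0$ in $\psi(y)=\psi(E_p(y))$, we conclude that
$\psi=t_1\omega_1+t_2\omega_2$ on $M$, where $t_j=\psi(e_j)$.

\emph{Step 3.} Apply \eqref{e:master} to the constant sequence $x_n=e_1$. By
Step~2 and \eqref{e:rates},
\[
0=\psi(R(e_1))-\psi(e_1R(1))
=t_2\,\omega_2(R(e_1))-t_1\,\omega_1(R(e_2))=t_2-t_1 .\qedhere
\]
\end{proof}

\section{Stationary characters of free products}
The GNS representation of a stationary character need not satisfy (A1) or
(A2), as the constant function $1$ shows. We remedy this by multiplying by a
trace close to $1$. Call a trace \emph{weakly mixing} if its GNS
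representation is.

Let $\tau_i$ be a weakly mixing trace on $\Lambda_i$, and let $N_i$ be the von
Neumann algebra generated by its GNS representation on $K_i=L^2(N_i)$. Form
the tracial free product $(N,\tau)=(N_1,\tau_1)*(N_2,\tau_2)$, see \cite{VDN}.
Let $\kappa$ be the resulting representation of $\Gamma=\Lambda_1*\Lambda_2$
on $K=L^2(N)$, and let $\xi\in K$ be the trace vector. We also write $\tau$
for the trace $\tau\circ\kappa$ on $\Gamma$.

\begin{Lemma}\label{l:tensor}
Let $\varphi_1,\varphi_2$ be extreme points of $S_\mu(\Gamma)$, with GNS
representations $\pi_{\varphi_j}$ and cyclic vectors $\Omega_{\varphi_j}$. Then
$\pi_j=\pi_{\varphi_j}\otimes\kappa$ and
$\Omega_j=\Omega_{\varphi_j}\otimes\xi$ satisfy {\rm(A1)--(A3)}.
\end{Lemma}
\begin{proof}
Let $f_i$ be the projection of $K$ onto the closed span of $\xi$ and of the
reduced words whose first letter does not come from $N_i$. Then
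$K\cong K_i\otimes f_iK$, with $\Lambda_i$ acting on the first factor. This
gives (A1). In this decomposition $f_i$ is a rank one projection tensored with
the identity, so convex combinations of its $\Lambda_i$-conjugates have
arbitrarily small norm. A $\Gamma$-invariant state on $B(K)$ would thus vanish
on $f_1+f_2\ge1$, which is absurd. This gives (A2).

As an $N_i$-bimodule, $K\ominus K_i$ is a multiple of $K_i\otimes K_i$, with
the left and right actions on the first and second factor. So $\Lambda_i$ acts
on it by conjugation in a weakly mixing way. A finite-dimensional subspace of
$K$ invariant under conjugation by $\Gamma$ therefore lies in
$K_1\cap K_2=\C\xi$. Hence the conjugation representation of $\Gamma$ on
$K\ominus\C\xi$ is weakly mixing.

To prove (A3), fix $j$, put $M_j=\pi_{\varphi_j}(\Gamma)''$ and
$\mu_p=p\sum_m(1-p)^m\mu^{*m}$. Let $a\in M_j$ and $b\in N$ with $\tau(b)=0$,
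and write $b_g=\kappa(g)^*b\kappa(g)\xi$. Then
\[
\|E_p(a\otimes b)\Omega_j\|^2
\le\|a\|^2\sum_{g,h}\mu_p(g)\mu_p(h)|\langle b_g,b_h\rangle|
\le\|a\|^2\Big\|\sum_g\mu_p(g)\,b_g\otimes\overline{b_g}\Big\| .
\]
By the mean ergodic theorem, the last sum converges as $p\to0$ to a vector
fixed by the $\mu$-average. Such a vector is $\Gamma$-invariant by strict
convexity, hence zero by weak mixing. Together with Lemma~\ref{l:ergodic},
this shows that $E_p(y)\Omega_j\to\omega_j(y)\Omega_j$ for all $y$ in the
algebraic tensor product of $M_j$ and $N$. The state $\omega_j$ is stationary
on $M_j\overline\otimes N$, so the maps $y\Omega_j\mapsto E_p(y)\Omega_j$ are
contractions, and the convergence extends to all $y\in M_j\overline\otimes N$.
As $\Omega_j$ is separating for this algebra, (A3) follows.
\end{proof}

\begin{Th}\label{t:free}
Let $\Lambda_1,\Lambda_2$ be countable groups, on each of which the constant
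function $1$ is a pointwise limit of weakly mixing traces. Let $\mu$ be a
generating measure on $\Gamma=\Lambda_1*\Lambda_2$ satisfying
\eqref{e:moment}. Then $S_\mu(\Gamma)$ is the Poulsen simplex.
\end{Th}
\begin{proof}
The set $S_\mu(\Gamma)$ is a metrizable Choquet simplex by \cite{BA}, and it
contains both $1$ and the regular trace. Let $\mathcal X$ be the closure of
its set of extreme points. Fix extreme points $\varphi_1,\varphi_2$ and weakly
mixing traces $\tau_1,\tau_2$. By Lemma~\ref{l:tensor}, the construction of
Section~2 provides representations $\sigma_\delta$.

The stationary characters which come from states on the $C^*$-algebra
generated by $\sigma_{1/n}(\Gamma)$ form a non-empty closed face of
$S_\mu(\Gamma)$. This face contains an extreme point $\chi_n$ of
$S_\mu(\Gamma)$. Write $\chi_n=\psi_n\circ\sigma_{1/n}$, where $\psi_n$ is a
$\Phi_{1/n}$-invariant state on $B(\cF)$. By Proposition~\ref{p:limit},
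\[
\chi_n\to\tfrac12(\varphi_1+\varphi_2)\,\tau\qquad\text{pointwise,}
\]
so the limit belongs to $\mathcal X$.

Now let $\tau_1,\tau_2\to1$. Since $g\mapsto\|\kappa(g)\xi-\xi\|$ is
subadditive, $\tau\to1$ on $\Gamma$. Therefore
$\frac12(\varphi_1+\varphi_2)\in\mathcal X$. By continuity, $\mathcal X$
contains the midpoint of any two of its points, so it is convex. The
Krein--Milman theorem gives $\mathcal X=S_\mu(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.]
Let $\Lambda$ be a countable group with infinite abelianization. Then
$\operatorname{Hom}(\Lambda,\T)$ is an infinite compact group, so it carries
non-atomic probability measures concentrated arbitrarily close to the
identity. Their Fourier transforms are weakly mixing traces on $\Lambda$ which
approach $1$. Hence Theorem~\ref{t:free} applies to the free product of any two
such groups. It remains to write $\F_d=\Z*\F_{d-1}$ and to note that the
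number of syllables is at most the word length.
\end{proof}

\begin{Remark}
Condition \eqref{e:moment} places no restriction on the size of the individual
syllables. It is needed for the definition of $R$ and for \eqref{e:taylor}. We
do not know whether Theorem~\ref{t:main} holds without any moment assumption.
\end{Remark}

\section{Examples}
We close with two examples. The first shows that traces make up a negligible
part of the simplex in Theorem~\ref{t:main}. The second shows that, for general
groups, the alternative to being Poulsen is not being \emph{Bauer}, that is,
having a closed set of extreme points.

Both use an extension
\begin{equation}\label{e:ext}
1\longrightarrow D\longrightarrow W\longrightarrow Q\longrightarrow1
\end{equation}
in which $Q$ is infinite and $D$ is isomorphic to $\Z[Q]$ as a $Q$-module. The
group $W$ acts on $\widehat D=\T^Q$ through the shift action of $Q$. Given a
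probability measure $\nu$ on $\T^Q$, let $\varphi_\nu$ be its Fourier
transform, extended by zero from $D$ to $W$. The map $\nu\mapsto\varphi_\nu$ is
affine, continuous and injective. The positive definite function $\varphi_\nu$
is a stationary character exactly when $\nu$ is stationary, and it is a trace
exactly when $\nu$ is invariant.

\begin{Prop}
Under the assumptions of Theorem~\ref{t:main}, the set $T(\F_d)$ is nowhere
dense in $S_\mu(\F_d)$, and a generic stationary character generates a factor
of type {\rm III}.
\end{Prop}
\begin{proof}
The group $Q=\langle s,t\mid s^2=t^3\rangle$ is non-amenable. Its relator is
not a proper power, so its relation module is $\Z[Q]$ by Lyndon's theorem
\cite{Ly}. Hence $\F_2$, and with it $\F_d$, maps onto a group $W$ as in
\eqref{e:ext}.

By non-amenability, the Poisson boundary $(B,\nu_B)$ of the projected walk on
$Q$ has a Borel subset $B_0$ for which $g\mapsto\nu_B(gB_0)$ is not constant.
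Coding the points of $B$ by their membership in the sets $gB_0$, we obtain a
stationary, non-invariant measure on $\{\pm1\}^Q\subset\T^Q$. So $T(\F_d)$ is
the intersection of $S_\mu(\F_d)$ with a closed linear subspace which does not
contain $S_\mu(\F_d)$, and therefore it is nowhere dense. By
Theorem~\ref{t:main}, the extreme points which are not traces form a dense
$G_\delta$ set. Each of them generates a factor of type III by \cite{BA}.
\end{proof}

If a group has property (T), then its simplex of traces is Bauer \cite{LSV}.
This does not extend to stationary characters.

\begin{Prop}
There is a group $W$ with property {\rm(T)} such that, for every generating
measure $\mu$ of finite entropy, $S_\mu(W)$ is neither Bauer nor Poulsen.
\end{Prop}
\begin{proof}
By \cite{CIOS}, there are extensions \eqref{e:ext} in which $W$ has property
(T). For a non-trivial group with property (T), the simplex $S_\mu(W)$ is not
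Poulsen \cite{BA}. By \cite[Theorem~1.1]{BHT}, the ergodic measures for which
$Q$ acts essentially freely are dense among the stationary measures on $\T^Q$.
In particular, they accumulate at a non-ergodic one. So it suffices to show
that $\varphi_\nu$ is extreme for every such free and ergodic $\nu$. By
\cite{BA}, this is equivalent to the GNS representation $\pi$ of $\varphi_\nu$
generating a factor.

Let $\omega$ be the vector state and let $z$ be a central projection of
$\pi(W)''$. The normal functional $\omega_z=\omega(z\,\cdot)$ is stationary.
Like $\omega$, it is invariant under conjugation by $\pi(D)$. Given
$w\notin D$, partition $\T^Q$, modulo a $\nu$-null set, into countably many
Borel sets, each disjoint from its image under $w$. As $\nu$ is
quasi-invariant, the corresponding spectral projections $P_m$ of $\pi|_D$ sum
to $1$. Hence
\[
\omega_z(\pi(w))=\sum_m\omega_z(P_m\pi(w)P_m)=0 .
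\]
On $D$, the function $\omega_z\circ\pi$ is the Fourier transform of a
stationary measure dominated by $\nu$, which is a multiple of $\nu$ by
ergodicity. Thus $\omega_z=\omega(z)\omega$, and $z\in\{0,1\}$.
\end{proof}

\end{document}
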